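\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{An Elementary Proof of the $t$-Intersection Theorem for Permutations in the Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the following theorem of Keller, Lifshitz, Minzer and Sheinfeld. If $n \geq c_0t$, where $c_0$ is an absolute constant, then any cross $t$-intersecting families $A,B \subset S_n$ satisfy $|A||B| \leq (n-t)!^2$, and a pair that attains three quarters of this bound lies in a single coset of the stabilizer of $t$ points. Earlier proofs rest on hypercontractivity for global functions or on spread approximations. The proof given here is an induction on $n$, and its only tool beyond counting is Azuma's inequality.
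\end{abstract}

\section{Introduction}

\subsection{Background}
Two permutations of $[n]=\{1,\ldots,n\}$ are said to \emph{$t$-intersect} if they take the same value at $t$ or more points. Families $A,B \subset S_n$ are \emph{cross $t$-intersecting} if every member of $A$ $t$-intersects every member of $B$, and $A$ is \emph{$t$-intersecting} if this holds with $B=A$. The basic examples are the \emph{$t$-umvirates}
\[
\{\sigma \in S_n: \sigma(i_1)=j_1,\ldots,\sigma(i_t)=j_t\},
\]
where the $i_\ell$ are distinct and so are the $j_\ell$. They have $(n-t)!$ members. For $t=1$ they are called \emph{dictatorships}.

In analogy with the Erd\H{o}s-Ko-Rado theorem~\cite{EKR61}, Deza and Frankl~\cite{DF77} conjectured in 1977 that no $t$-intersecting family is larger than a $t$-umvirate once $n \geq n_0(t)$, and Cameron~\cite{Cam88} conjectured that there are no other extremal families. For $t=1$, the bound appears in~\cite{DF77} and the uniqueness in~\cite{CK03,LM04}. For a general $t$, the bound and its cross version are due to Ellis, Friedgut and Pilpel~\cite{EFP11}, and a strong form of the uniqueness is due to Ellis~\cite{Ell11}. Both papers use the representation theory of $S_n$.

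Subsequent work allowed $t$ to grow faster with $n$. Ellis and Lifshitz~\cite{EL22} reached $t=O(\log n/\log\log n)$. Kupavskii and Zakharov~\cite{KZ24} reached $t=O(n/\log^2 n)$ by their method of spread approximations, which builds on the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21}. The linear range $n \geq c_0t$ was first attained by Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS24}. Their proof passes to the biased cube $\{0,1\}^{n^2}$, treats three ranges of $t$ separately, and invokes a sharp level-$d$ inequality for global functions~\cite{KLM23}, the FKG inequality, and the biased Ahlswede-Khachatrian theorem~\cite{Fil17}.

Stronger results have since been obtained by refining spread approximations. Following Kupavskii~\cite{Kup24} and Saengrungkongka~\cite{Sae26}, Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS26} determined the maximum size of a $t$-intersecting family for all $t$ and all large $n$; for small $t$, they quote~\cite{KLMS24}. Wen and Lv~\cite{WL26} gave another proof of the theorem of~\cite{KLMS24}, with $c_0=400$ and with the exact stability threshold. It combines spread approximations for pairs of families with a peeling procedure and estimates for $t$-covers.

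\subsection{Our results}
We prove the main theorem of~\cite{KLMS24} in full, with none of this machinery.

\begin{thm}\label{Thm:Main}
Let $t \geq 1$ and $n \geq \max\{10^7,500t\}$, and let $A,B \subset S_n$ be cross $t$-intersecting. Then:
\begin{enumerate}
\item $|A||B| \leq (n-t)!^2$.
\item If $|A||B| \geq 0.75(n-t)!^2$, then some $t$-umvirate contains both $A$ and $B$.
\item If $A=B$ and $|A| \geq 0.75(n-t)!$, then some $t$-umvirate contains $A$.
\end{enumerate}
\end{thm}

In particular, the assertions hold for all $n \geq c_0t$ with $c_0=10^7$. As in~\cite{KLMS24}, the proof also works with any constant above $1-1/e$ in place of $0.75$, for a larger $c_0$ (see Remark~\ref{Rem:Constant}). We have not optimized the constants, and we do not recover the finer results of~\cite{KKLS26,WL26}.

\subsection{Our techniques and outline of the proof}
Informally, $A \subset S_n$ has a \emph{density bump} if some dictatorship contains much more than a $1/n$ fraction of $A$. The proof has two parts.
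\begin{enumerate}
\item \emph{A family with no density bump cross-intersects only small families} (Section~\ref{sec:bump}). If $A$ has no bump and $A,B$ are cross $t$-intersecting, then $t$ is bounded, by averaging. Now let $f(\tau)$ be the fraction of the members of $A$ that agree with $\tau$ nowhere. This function has mean about $1/e$, changes by $O(1/n)$ under a transposition, and vanishes on $B$. By concentration of measure, $B$ is exponentially small.

\item \emph{Induction on $n$} (Section~\ref{sec:main}). If $|A||B|$ is large relative to the maximum for $S_{n-1}$, then a dictatorship in which $A$ has a bump contains almost all of $A$ and of $B$. There are at least $t$ such dictatorships, since otherwise restricting to all of them would contradict the first part.
\end{enumerate}

The division into these two parts is taken from~\cite{KLMS24}, and the second part is a shortened form of the argument in Section~5 of that paper. From there we borrow the comparison of restrictions to two different dictatorships, the gain of a factor of $4$ for each increment of $n$, and the closing count of derangements, an idea already present in~\cite{Ell11}. We find the $t$ dictatorships all at once, which removes the induction on $t$.

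The main simplification is the first part, which replaces Sections~3 and~4 of~\cite{KLMS24}. The closest earlier statements we know of say that two spread or global families cannot be cross-intersecting (see~\cite{KZ24} and~\cite[Section~3]{KLS25}). They are derived from the spread lemma, and require control of restrictions of all sizes in both families. We need control only of single-coordinate restrictions of one family. The concentration inequality we apply goes back to Maurey~\cite{Mau79}; for uses of concentration in other problems of extremal set theory, see~\cite{FK22,Gil26}.

\section{Preliminaries}

\subsection{Notation}
We regard $\sigma \in S_n$ as the set of \emph{cells} $\{(i,\sigma(i)): i \in [n]\}$ in the grid $[n]^2$, so that $|\sigma \cap \tau|$ counts the agreements of $\sigma$ and $\tau$. A \emph{partial permutation} is a subset of a permutation. For $A \subset S_n$ and $H \subset [n]^2$, we write
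\[
A_{i \to j}=\{\sigma \in A: \sigma(i)=j\}, \qquad A_H=\{\sigma \in A: H \subset \sigma\}.
\]
The $s$-umvirates are thus the families $(S_n)_H$, where $H$ is a partial permutation of size $s$. We identify $(S_n)_H$ with $S_{n-s}$ by deleting the rows and columns of $H$ and relabeling the rest. This lowers the size of every intersection by exactly $s$.

\subsection{Derangements}
For a fixed $\rho \in S_m$, the fraction of $S_m$ that is disjoint from $\rho$ equals
\begin{equation}\label{Eq:Derangements}
\delta_m:=\sum_{k=0}^m \frac{(-1)^k}{k!}.
\end{equation}
We have $\delta_m \geq 1/3$ for all $m \geq 2$, and $\delta_m \to 1/e$.

\subsection{Concentration on the symmetric group}
Azuma's inequality (see~\cite[Section~7.2]{AS16}) states that if $X_0,\ldots,X_m$ is a martingale, $X_0$ is constant, and $|X_k-X_{k-1}| \leq L$ for all $k$, then $\Pr[X_m \leq X_0-u] \leq \exp(-u^2/(2mL^2))$ for every $u>0$. The following consequence is standard~\cite{Mau79}; we include its proof.

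\begin{lem}\label{Lem:Concentration}
Let $f:S_m \to \mathbb{R}$ satisfy $|f(\tau)-f(\tau')| \leq L$ whenever $\tau$ and $\tau'$ differ by a transposition. Then for a uniformly random $\tau \in S_m$ and every $u>0$,
\[
\Pr\big[f(\tau) \leq \mathbb{E}[f]-u\big] \leq \exp\left(-\frac{u^2}{2mL^2}\right).
\]
\end{lem}

\begin{proof}
Consider the martingale $X_k=\mathbb{E}[f(\tau) \mid \tau(1),\ldots,\tau(k)]$. Fix the values $\tau(1),\ldots,\tau(k-1)$, and let $j,j'$ be two unused values. The map $\tau \mapsto (j\,j') \circ \tau$ is a bijection from the completions with $\tau(k)=j$ to those with $\tau(k)=j'$, and it changes $f$ by at most $L$. So the possible values of $X_k$ are within $L$ of each other. Since $X_{k-1}$ is their average, $|X_k-X_{k-1}| \leq L$, and Azuma's inequality applies.
\end{proof}

\section{Families with No Density Bump Cross-Intersect Only Small Families}
\label{sec:bump}

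A set of two cells meets only a few members of a family with no density bump. Hence a transposition has little effect on how much of the family a permutation avoids. This observation yields the key estimate of the paper.

\begin{prop}\label{Prop:No-bump}
Let $m \geq 2$, $d \geq 1$ and $K>0$. Let $A,B \subset S_m$ be non-empty and cross $d$-intersecting, and suppose that $|A_{i \to j}| \leq \frac{K}{m}|A|$ for all $i,j \in [m]$. Then
\[
|B| \leq m^K e^{-m/(72K^2)} \cdot (m-d)!.
\]
\end{prop}

\begin{proof}
First, for any $\tau \in B$ we have
\[
d|A| \leq \sum_{\sigma \in A}|\sigma \cap \tau| = \sum_{i=1}^m |A_{i \to \tau(i)}| \leq K|A|.
\]
Thus $d \leq K$, and so $m! \leq m^K(m-d)!$. It remains to show that $|B| \leq e^{-m/(72K^2)}m!$.

Define $f:S_m \to [0,1]$ by
\[
f(\tau)=\frac{|\{\sigma \in A: \sigma \cap \tau=\emptyset\}|}{|A|}.
\]
Then $f$ vanishes on $B$, while $\mathbb{E}[f]=\delta_m \geq 1/3$ by~\eqref{Eq:Derangements}. Suppose that $\tau$ and $\tau'$ differ by a transposition. A member of $A$ that is disjoint from $\tau$ but not from $\tau'$ contains one of the two cells of $\tau' \setminus \tau$. Hence $f(\tau)-f(\tau') \leq 2K/m$, and by symmetry, $|f(\tau)-f(\tau')| \leq 2K/m$. Lemma~\ref{Lem:Concentration}, with $L=2K/m$ and $u=1/3$, now gives
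\[
\frac{|B|}{m!} \leq \Pr\left[f(\tau) \leq \mathbb{E}[f]-\tfrac13\right] \leq e^{-m/(72K^2)}. \qedhere
\]
\end{proof}

We shall take $K=11$, for which $72K^2=8712$. The function $11\ln m-m/8712$ is decreasing for $m \geq 10^5$, and at $m=2 \cdot 10^6$ it is less than $165-229$. Therefore,
\begin{equation}\label{Eq:Numerical}
m^{11}e^{-m/8712}<\frac13 \qquad \mbox{for all } m \geq 2 \cdot 10^6.
\end{equation}

\section{Proof of the Main Theorem}
\label{sec:main}

Fix $t \geq 1$ and set $N=\max\{4 \cdot 10^6,200t\}$. For $n \geq t$, let $r(n)$ be the maximum of $|A||B|/(n-t)!^2$ over all cross $t$-intersecting pairs $A,B \subset S_n$. We have
\begin{equation}\label{Eq:Trivial}
1 \leq r(n) \leq 4^n.
\end{equation}
The lower bound comes from a $t$-umvirate. For the upper bound, fix $\sigma \in A$. Each member of $B$ contains a $t$-element subset of $\sigma$, so $|B| \leq 2^n(n-t)!$, and the same holds with the families interchanged.

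Both the induction step and the stability assertions come from one statement.

\begin{prop}\label{Prop:Step}
Let $n \geq N$, and let $A,B \subset S_n$ be cross $t$-intersecting families with
\begin{equation}\label{Eq:Large}
|A||B| \geq \tfrac14\, r(n-1)\,(n-t)!^2.
\end{equation}
If no $t$-umvirate contains both $A$ and $B$, then
\[
|A||B|<0.75(n-t)!^2 \qquad \mbox{and} \qquad \min\{|A|,|B|\}<0.75(n-t)!.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, assuming Proposition~\ref{Prop:Step}]
Let $n \geq N$, and take a pair that attains $r(n)$. If it violates~\eqref{Eq:Large}, then $r(n)<r(n-1)/4$. If it satisfies~\eqref{Eq:Large}, then $r(n) \leq 1$, whether or not the pair lies in a $t$-umvirate. Thus,
\[
r(n) \leq \max\{r(n-1)/4,\,1\}.
\]
As $r(N) \leq 4^N$, it follows that $r(n)=1$ for all $n \geq 2N$.

Now let $n \geq \max\{10^7,500t\}$. Then $n>2N$, so $r(n)=r(n-1)=1$. This proves~(1). It also shows that~\eqref{Eq:Large} holds under the assumptions of~(2) and of~(3), since $0.75^2>1/4$. Both assertions therefore follow from Proposition~\ref{Prop:Step}.
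\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Step}]
We may assume that $|B| \geq |A|$. By~\eqref{Eq:Trivial} and~\eqref{Eq:Large}, both families are non-empty and
\begin{equation}\label{Eq:B-large}
|B| \geq \tfrac12 (n-t)!.
\end{equation}
Write $a_{ij}=|A_{i \to j}|/|A|$ and $b_{ij}=|B_{i \to j}|/|B|$, and call a cell $(i,j)$ \emph{heavy} if $a_{ij}>10/n$.

\subsection*{Step~1: A heavy cell belongs to almost all members of both families}
Let $i,j,j' \in [n]$ with $j \neq j'$. Suppose that $\sigma \in A_{i \to j}$ and $\tau \in B_{i \to j'}$ share a cell $(x,y)$. Then $x \neq i$, and hence $y \notin \{j,j'\}$. So $(x,y)$ also belongs to $(j\,j') \circ \tau$, a permutation that sends $i$ to $j$. Consequently, $A_{i \to j}$ and $\{(j\,j') \circ \tau: \tau \in B_{i \to j'}\}$ remain cross $t$-intersecting when $(S_n)_{i \to j}$ is identified with $S_{n-1}$. This gives
\[
|A_{i \to j}||B_{i \to j'}| \leq r(n-1)\,(n-1-t)!^2,
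\]
and dividing by~\eqref{Eq:Large}, we get $a_{ij}b_{ij'} \leq 4/(n-t)^2 \leq 5/n^2$. Summing over $j' \neq j$, and then doing the same with $A$ and $B$ interchanged, we obtain
\begin{equation}\label{Eq:Dichotomy}
a_{ij}(1-b_{ij}) \leq \frac5n \qquad \mbox{and} \qquad b_{ij}(1-a_{ij}) \leq \frac5n.
\end{equation}
Let $(i,j)$ be heavy. The first inequality in~\eqref{Eq:Dichotomy} gives $b_{ij}>1/2$, so the second gives $1-a_{ij}<10/n$. In particular $a_{ij}>1/2$, and the first inequality now gives $1-b_{ij}<10/n$. Thus,
\begin{equation}\label{Eq:Heavy}
a_{ij},\,b_{ij}>1-\frac{10}{n} \qquad \mbox{for every heavy cell } (i,j).
\end{equation}

\subsection*{Step~2: There are at least $t$ heavy cells}
Let $H$ consist of $t$ heavy cells if that many exist, and of all the heavy cells otherwise. Put $s=|H|$ and $\theta=1-10t/n \geq 0.95$. By~\eqref{Eq:Heavy} and a union bound,
\begin{equation}\label{Eq:Most}
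|A_H| \geq \theta|A| \qquad \mbox{and} \qquad |B_H| \geq \theta|B|.
\end{equation}
In particular $A_H \neq \emptyset$, so $H$ is a partial permutation.

Suppose that $s<t$, and put $m=n-s \geq 2 \cdot 10^6$ and $d=t-s \geq 1$. Viewed in $S_m$, the families $A_H$ and $B_H$ are cross $d$-intersecting. No cell outside $H$ is heavy, so the number of members of $A_H$ that contain any given cell of the remaining grid is at most
\[
\frac{10}{n}|A| \leq \frac{10}{0.95n}|A_H| \leq \frac{11}{m}|A_H|.
\]
By Proposition~\ref{Prop:No-bump} and~\eqref{Eq:Numerical}, we have $|B_H|<\frac13(m-d)!=\frac13(n-t)!$. But~\eqref{Eq:B-large} and~\eqref{Eq:Most} give $|B_H| \geq 0.475(n-t)!$, a contradiction. Hence $s=t$.

\subsection*{Step~3: A permutation outside the $t$-umvirate costs a constant fraction of it}
By assumption, some $\tau \in A \cup B$ lies outside the $t$-umvirate $(S_n)_H$. This step is symmetric in $A$ and $B$, so say $\tau \in B$. Since $|\tau \cap H|<t$, every $\sigma \in A_H$ shares with $\tau$ a cell outside $H$. That cell lies in the $(n-t) \times (n-t)$ grid left after deleting the rows and columns of $H$. The cells of $\tau$ in this grid form a partial permutation, which we extend to some $\rho \in S_{n-t}$. Every member of $A_H$ then meets $\rho$, so by~\eqref{Eq:Derangements},
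\[
|A_H| \leq (1-\delta_{n-t})(n-t)!.
\]
Together with $|B_H| \leq (n-t)!$ and~\eqref{Eq:Most}, this yields
\begin{equation}\label{Eq:Final}
|A||B| \leq \frac{1-\delta_{n-t}}{\theta^2}(n-t)!^2, \qquad
\min\{|A|,|B|\} \leq \frac{1-\delta_{n-t}}{\theta}(n-t)!.
\end{equation}
Both fractions are at most $\frac23 \cdot 0.95^{-2}<0.74$, and the proposition follows.
\end{proof}

\begin{rem}\label{Rem:Constant}
As $n/t \to \infty$, both fractions in~\eqref{Eq:Final} tend to $1-1/e$. Moreover, $(1-1/e)^2>1/4$, so~\eqref{Eq:Large} still holds when $0.75$ is replaced in Theorem~\ref{Thm:Main} by a constant $\gamma>1-1/e$. The same proof thus gives assertions (2) and (3) with any such $\gamma$, for all $n \geq c_0(\gamma)t$. Examples of Ellis~\cite{Ell11} show that $1-1/e$ cannot be lowered.
\end{rem}

\end{document}
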